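\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Divisibility sets of random sets:\\ universality and a transcendence obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divisibility set $S_\XX$ of a random closed set $\XX$ consists of the exponents $\alpha\ge0$ for which the $\alpha$-th power of its void functional is again a void functional. Baslingker and Dan asked what $S_\XX$ can look like when the ground set is finite. It is a closed additive semigroup which contains $1$ and has finitely many components. We prove that every such semigroup occurs, provided that sums of its positive elements are interior points. This proviso is close to necessary. It holds for almost every $\XX$, and for every $\XX$ the sum of two positive elements $a,b\in S_\XX$ is an interior point unless $b/a$ lies in a fixed countable set, the exponentially algebraic numbers. Irrational exceptions such as $\log3/\log2$ do occur. On infinite spaces the obstruction disappears, and we give a complete classification for any number of exponents: the sets that arise are exactly the closed semigroups in proper cones of $\R^k$ containing the basis vectors. The same classification holds for products of powers of completely monotone functions.
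\end{abstract}

\maketitle

\section{Introduction}

Products of completely monotone (c.m.) functions are c.m., so integer powers preserve complete monotonicity. Real powers may or may not. The exponents that work have been computed in several celebrated cases, and the answers usually consist of a half-line and a few isolated points. This article is about the inverse problem of deciding which sets of exponents are possible. We study it for void functionals of random sets and for Laplace transforms of probability laws.

\subsection{Void functionals and partial divisibility}
Let $E$ be a locally compact, second countable Hausdorff space. The void functional of a random closed set $\XX$ in $E$ is $V_\XX(K)=\P\{\XX\cap K=\emptyset\}$, for $K$ compact. By Choquet's theorem \cite[Theorem 1.1.29]{Mol}, a $[0,1]$-valued functional with $V(\emptyset)=1$ is a void functional exactly when it is c.m.\ under unions and continuous along decreasing sequences of compact sets.

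If $V_\XX^\alpha$ is a void functional, we write $\XX_\alpha$ for the corresponding random set, and we put $\XX_0=\emptyset$. One may think of $\XX_\alpha$ as a union of $\alpha$ independent copies of $\XX$. The \emph{divisibility set} of $\XX$ is
\[
S_\XX=\{\alpha\ge0:\XX_\alpha\text{ exists}\}.
\]
It contains $0$ and $1$. It is closed by Choquet's theorem, and taking independent unions shows that it is stable under addition.

Baslingker and Dan \cite{BD} introduced this set, motivated by the threshold $5/8$ for the conformal restriction measures of Lawler, Schramm and Werner \cite{LSW}. For a random subset of $[n]=\{1,\dots,n\}$ they proved that $S_\XX\supseteq\{0,1,\dots,n-2\}\cup[n-1,\infty)$, with equality for a uniform random singleton. This parallels the theorem of FitzGerald and Horn \cite{FH} on Hadamard powers. They also asked about the form of $S_\XX$ for a fixed $\XX$, and gave examples with $n-2$ components of positive length. They had treated the same problem for matrices in \cite{BDH}. Our first \textbf{question} is theirs: which sets are divisibility sets of random subsets of a finite set?

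\subsection{Convolution powers}
Let $f$ be the Laplace transform of a law on $[0,\infty)$. The set of $\alpha>0$ for which $f^\alpha$ is c.m.\ is called the J{\o}rgensen set of the law, and it indexes the associated exponential dispersion model \cite{Jor}. Albeverio, Gottschalk and Wu \cite{AGW} studied its semigroup structure and gave examples. Letac, Malouche and Maurer \cite{LMM} computed it for the sum of a Bernoulli and a negative binomial variable. In several variables the basic example is Gindikin's theorem \cite{Gin}, which also covers products of several powers; see Scott and Sokal \cite{SS} for further families. These works determine the exponents for particular laws. Our second \textbf{question} is the general one: given c.m.\ functions or void functionals $f_1,\dots,f_k$, what can be the set of $a\in\R^k$ for which $f_1^{a_1}\cdots f_k^{a_k}$ is of the same kind?

\subsection{General set-up}
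We write $\N=\{0,1,2,\dots\}$. A \emph{closed semigroup} is a closed subset of $\R^k$ which contains $0$ and is stable under addition. A \emph{proper cone} is a closed convex cone containing no line. We call a closed semigroup $S\subseteq[0,\infty)$ \emph{strict} if $a+b$ is an interior point of $S$ for all positive $a,b\in S$.

A real number is \emph{exponentially algebraic} if it is a coordinate of a point $\xi\in\R^m$ at which some functions $P_1,\dots,P_m\in\Z[\xi_1,\dots,\xi_m,e^{\xi_1},\dots,e^{\xi_m}]$ vanish and have non-zero Jacobian determinant. Such solutions are isolated, so the set $\Theta$ of exponentially algebraic numbers is countable.

For a random subset $\XX$ of $[n]$, a set $A\subseteq[n]$ and $\alpha>0$, put
\begin{equation}\label{eq:q}
q_A(\alpha)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\P\{\XX\subseteq B\}^\alpha .
\end{equation}
By M\"obius inversion, $\XX_\alpha$ exists if and only if every $q_A(\alpha)$ is non-negative, and then $q_A(\alpha)=\P\{\XX_\alpha=A\}$. A non-trivial linear combination of $s$ distinct real exponentials has at most $s-1$ real zeros, counted with multiplicity. Hence $S_\XX$ has finitely many connected components.

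\section{Main results}
The first subsection treats finite ground sets, and the second treats infinite spaces and several exponents. The third contains examples.

\subsection{Results on random subsets of a finite set}

\begin{theorem}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item Let $S\subseteq[0,\infty)$ be a strict closed semigroup which contains $1$ and has finitely many components. Then $S=S_\XX$ for a random subset $\XX$ of some finite set.
\item For every $n$ and Lebesgue-almost every law on the subsets of $[n]$, the divisibility set is a semigroup of this kind.
\end{enumerate}
\end{theorem}

For instance, $\{0,1\}\cup[1.9,2.1]\cup\{e\}\cup[2.8,3.2]\cup[3.5,\infty)$ occurs. Strictness might look like an artefact of the construction. The next theorem shows that every random subset of a finite set obeys it, apart from a countable set of ratios which depends neither on $n$ nor on $\XX$.

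\begin{theorem}\label{thm:rigid}
Let $\XX$ be a random subset of a finite set, and let $a,b\in S_\XX$ be positive with $b/a\notin\Theta$. Then $a+b$ is an interior point of $S_\XX$. Moreover, every union of one or more possible values of $\XX$ is a possible value of $\XX_{a+b}$.
\end{theorem}

Here a possible value is one of positive probability. The two theorems leave one case undecided, namely non-strict semigroups in which every failure of strictness has its ratio in $\Theta$. Some of these occur (Example~\ref{ex:colour}), and we do not determine which.

\begin{remark}
The exponent sets of non-zero c.m.\ functions on finite lattices are exactly the sets $S_\XX$ above. Indeed, if $f$ is such a function, then $K\mapsto f(\bigvee K)$ is a multiple of a void functional on the subsets of the lattice, and its powers have the same iterated differences as those of $f$. Part (1) of Theorem~\ref{thm:finite} also holds for the Hadamard powers of a finite matrix, which is the setting of \cite{BDH}; see Remark~\ref{rem:had}.
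\end{remark}

\subsection{Results on infinite spaces and several exponents}
Here the classification is complete. Negative exponents are allowed.

\begin{theorem}\label{thm:univ}
Let $E$ be infinite, and let $S\subseteq\R^k$ contain the standard basis vectors. The following are equivalent.
\begin{enumerate}
\item $S$ is a closed semigroup contained in a proper cone.
\item There are strictly positive void functionals $V_1,\dots,V_k$ on $E$, with linearly independent logarithms, such that $V_1^{a_1}\cdots V_k^{a_k}$ is a void functional if and only if $a\in S$.
\item There are Laplace transforms $f_1,\dots,f_k$ of laws on $\N$, with linearly independent logarithms, such that $f_1^{a_1}\cdots f_k^{a_k}$ is c.m.\ on $(0,\infty)$ if and only if $a\in S$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:one}
Let $S\subseteq[0,\infty)$ be a closed semigroup containing $1$. Then $S$ is the divisibility set of an almost surely finite random subset of any infinite $E$, and of a stationary random subset of $\Z^d$ for any $d\ge1$. Also, $S\setminus\{0\}$ is the J{\o}rgensen set of a law on $\N$.
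\end{corollary}

The existence statements rest on the following separation property. We write $F\ge0$ when all coefficients of a power series $F$ are non-negative.

\begin{proposition}\label{prop:sep}
Let $S$ be a closed semigroup in a proper cone of $\R^k$, and let $b\notin S$. There are $n\ge1$ and a linear map $\Lambda$ from $\R^k$ to the real power series in $x_1,\dots,x_n$ with bounded coefficients and no constant term, such that $\exp\Lambda(a)\ge0$ for all $a\in S$, while the coefficient of $x_1\cdots x_n$ in $\exp\Lambda(b)$ is negative.
\end{proposition}

\subsection{Examples related to the results}

\begin{example}
Let $1.2<\theta<1.8$ with $\theta\notin\Theta$, and consider the closed semigroups
\[
\{0,1,\theta\}\cup[1.9,2.1]\cup[c,\infty),\qquad 2.1<c\le1+\theta .
\]
For $c<1+\theta$ the semigroup is strict, so it is realized on a finite set. For $c=1+\theta$ it is realized on every infinite space and on no finite set.
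\end{example}

\begin{example}\label{ex:colour}
Exceptional ratios are needed in Theorem~\ref{thm:rigid}. By \cite{BD}, uniform random singletons produce all positive rational ratios. For irrational ones, colour the vertices of the complete graph on $[n]$ by independent fair coins, and let $\XX$ be the set of bichromatic edges. With $t=2^\alpha$ we have $V_\XX(K)^\alpha=t^{c(K)-n}$, where $c(K)$ is the number of components of the graph $([n],K)$.

To each partition of $[n]$ into $j$ blocks associate the set of edges between different blocks, and give it the weight $t^{-n}\,t(t-1)\cdots(t-j+1)$. The sets avoiding $K$ then have total weight $t^{c(K)-n}$. For integer $t$ this follows by counting colourings, and it extends to all $t$ as a polynomial identity. Hence
\[
S_\XX=\bigl\{\log_2t:\ t\in\{1,\dots,n-2\}\cup[n-1,\infty)\bigr\}.
\]
If $n=pq+1$ with integers $p,q\ge2$, then $\log_2p+\log_2q$ is a boundary point. So $\log q/\log p$ is an exceptional ratio. In contrast, Schanuel's conjecture would exclude all algebraic irrational ratios (Remark~\ref{rem:sch}).
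\end{example}

Finally, the number of components can be exponential in $n$.

\begin{theorem}\label{thm:count}
For $n\ge3$, the largest number of components of $S_\XX$ over random subsets of $[n]$ lies between $\binom{n-3}{\lfloor(n-3)/2\rfloor}$ and $3^n$.
\end{theorem}

\subsection*{Outline of the rest of the paper}
Proposition~\ref{prop:sep} is proved in Section~\ref{sec:sep}, by turning a statistical test into a signed perturbation of a L\'evy measure. In Section~\ref{sec:finite} we deduce Theorem~\ref{thm:finite}, using a rescaling to place the endpoints exactly. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid} by means of a Dehn invariant, and can be read independently. Theorem~\ref{thm:univ} and Corollary~\ref{cor:one} are proved in Section~\ref{sec:univ}, and Theorem~\ref{thm:count} in Section~\ref{sec:count}.

\section{Proof of Proposition~\ref{prop:sep}}\label{sec:sep}

Let $\Gamma\supseteq S$ be a proper cone, and fix a linear functional $h$ with $h(a)\ge|a|$ on $\Gamma$. Choose $T>\max(h(b),0)$ and replace $S$ by $S\cup\{a\in\Gamma:h(a)\ge T\}$. This is still a closed semigroup which omits $b$. It is generated by the compact set $S_0=S\cap\{h\le2T\}$, because any $a\in\Gamma$ with $h(a)>2T$ is an integer multiple of a point of $\Gamma\cap\{T\le h\le2T\}$.

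For a finite set $I$ let $\mathcal A_I=\R[x_i:i\in I]/(x_i^2:i\in I)$. It has the basis $x^A=\prod_{i\in A}x_i$, $A\subseteq I$, and $F\ge0$ refers to this basis. Call a linear map $L$ from $\R^k$ to the elements of some $\mathcal A_I$ without constant term \emph{admissible} if $\exp L(a)\ge0$ for all $a\in S$. It is enough to check this on $S_0$. Put
\[
\widehat S=\{a\in\R^k:\exp L(a)\ge0\text{ for every admissible }L\}.
\]
This is a closed semigroup containing $S$. The maps $L(a)=\ell(a)x_1$, with $\ell$ linear and non-negative on $\Gamma$, show that $\widehat S\subseteq\Gamma$. The main task is to prove that $\widehat S=S$.

We first look near the origin. Let $C=\{v:tv\in S\text{ for all }t\ge0\}$ be the tangent cone of $S$, familiar from the Lie theory of semigroups \cite{HHL}. It is a closed convex cone contained in $S$.

\begin{lemma}\label{lem:ell}
For each $v\notin C$ there are a linear functional $\ell$ and $r\in(0,T)$ such that $\ell(v)<0$, $|\ell|\le h$ on $\Gamma$, and $\ell\ge0$ on $S\cap\{h<r\}$.
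\end{lemma}

\begin{proof}
Take a linear $\ell_0$ with $\ell_0\ge0$ on $C$ and $\ell_0(v)<0$. Put $\ell=\ell_0+\eta h$, with $\eta>0$ so small that $\ell(v)<0$. Suppose $a_j\in S$ tend to $0$ and $\ell(a_j)<0$. Along a subsequence, $a_j/h(a_j)\to w$ with $h(w)=1$ and $\ell(w)\le0$. Since $\lfloor t/h(a_j)\rfloor a_j\to tw$ for every $t\ge0$, we have $w\in C$. Thus $\ell(w)\ge\eta$, a contradiction. This gives $r$, and scaling $\ell$ gives $|\ell|\le h$ on $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $\widehat S\ne S$, there is $c\in\widehat S\setminus S$ such that $c-a\notin\widehat S$ for every non-zero $a\in S$.
\end{lemma}

\begin{proof}
Suppose non-zero points $a_j\in\widehat S$ tend to $0$ and $a_j/h(a_j)\to v$. We claim that $v\in C$. If not, take $\ell,r$ from Lemma~\ref{lem:ell} and set $L(a)=h(a)(x_1+x_2)+r\ell(a)x_1x_2$. The coefficient of $x_1x_2$ in $\exp L(a)$ is $h(a)^2+r\ell(a)$. This is non-negative on $S$, both where $h<r$ and where $h\ge r$, so $L$ is admissible. But it is negative at $a_j$ for large $j$. This proves the claim.

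Let $\psi=\dist(\cdot,S)$, which is subadditive. Since $\psi\le\dist(\cdot,C)$, the claim shows that $\psi/h$ extends continuously to $\widehat S$, with value $0$ at the origin. Fix $c_0\in\widehat S\setminus S$. On the compact set $\widehat S\cap\{h\le h(c_0)\}$, the function $\psi/h$ has a maximum $M>0$. Let $c$ be a maximizer with $h(c)$ as small as possible. Then $c\notin S$. If $c=a+a'$ with non-zero $a,a'\in\widehat S$, then $h(a)$ and $h(a')$ are less than $h(c)$, and
\[
\psi(c)\le\psi(a)+\psi(a')<Mh(a)+Mh(a')=Mh(c).
\]
This is impossible, and the lemma follows.
\end{proof}

The next lemma is the central step. If $c-a\notin\widehat S$, then the law with parameter $c$ cannot be obtained by adding something independent to the law with parameter $a$. With many samples, the empirical distribution detects this, whatever has been added. Such tests are standard in statistics. We use one as the coefficient of a new variable.

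\begin{lemma}\label{lem:hull}
$\widehat S=S$.
\end{lemma}

\begin{proof}
Suppose not, and take $c$ from Lemma~\ref{lem:irr}. As $c\notin C$, we may take $\ell,r$ from Lemma~\ref{lem:ell} with $v=c$. Let $K=S_0\cap\{h\ge r\}$.

For each $a\in K$ there is an admissible $L$ for which $\exp L(c-a)$ has a negative coefficient, and this persists in a neighbourhood of $a$. A sum of admissible maps in disjoint sets of variables is admissible, and the coefficients of its exponential include those of each factor. By compactness there is therefore one admissible $L$, with values in some $\mathcal A_I$, such that $F_a=\exp L(a)$ satisfies
\begin{equation}\label{eq:notdiv}
F_{c-a}\not\ge0\qquad\text{for all }a\in K .
\end{equation}
Note that $F_c\ge0$, because $c\in\widehat S$.

For non-zero $F\ge0$, let $\|F\|_1$ be the sum of its coefficients, and regard $[F]=F/\|F\|_1$ as a probability vector on $2^I$. Put
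\[
p=[F_c],\qquad Q_a=\operatorname{conv}\{[F_ax^B]:B\subseteq I\}\quad(a\in K).
\]
Every element of $Q_a$ has the form $F_aW$ with $W\ge0$, so $p\notin Q_a$ by \eqref{eq:notdiv}. The union of the $Q_a$ is a continuous image of the product of $K$ and a simplex, hence compact. So its Euclidean distance $\delta$ from $p$ is positive.

Write subsets of $I\times[N]$ as $\bA=(A_1,\dots,A_N)$. With $\mathbf e_A$ the point mass at $A$, define
\[
\varphi(\bA)=\Bigl\|\frac1N\sum_{j=1}^N\mathbf e_{A_j}-p\Bigr\|_2^2 .
\]
If the $A_j$ are independent and $\bar p$ is the average of their laws, the bias--variance decomposition gives
\begin{equation}\label{eq:var}
\|\bar p-p\|_2^2\le\E\varphi(\bA)\le\|\bar p-p\|_2^2+\frac1N .
\end{equation}

Let $L^{(1)},\dots,L^{(N)}$ be copies of $L$ in disjoint sets of variables, and let $y$ be one more variable with $y^2=0$. Define maps linear in $a$ by
\[
H(a)=\sum_{\bA}\bigl(\ell(a)+\delta^{-2}h(a)\varphi(\bA)\bigr)x^{\bA^c},\qquad
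L'(a)=\sum_{j=1}^NL^{(j)}(a)+yH(a).
\]
Then $\exp L'(a)=G_a+yG_aH(a)$, where $G_a=\exp\sum_jL^{(j)}(a)$. Suppose $F_a\ge0$, so that $G_a\ge0$. The coefficient of $x^{\bB^c}$ in $G_ax^{\bA^c}$ equals the coefficient of $x^{\bA}$ in $G_ax^{\bB}$. Hence the coefficient of $x^{\bB^c}$ in $G_aH(a)$ is
\begin{equation}\label{eq:coef}
\|G_ax^{\bB}\|_1\,\bigl(\ell(a)+\delta^{-2}h(a)\,\E\varphi(\bA)\bigr),
\end{equation}
where the $A_j$ are independent with laws $[F_ax^{B_j}]$.

If $a\in S$ and $h(a)<r$, then $\ell(a)\ge0$, so \eqref{eq:coef} is non-negative. If $a\in K$, then $\bar p\in Q_a$, and by \eqref{eq:var} the bracket in \eqref{eq:coef} is at least $\ell(a)+h(a)\ge0$. Thus $L'$ is admissible for every $N$.

Now take $a=c$ and $\bB=\emptyset$. Then $\bar p=p$, and the bracket is at most $\ell(c)+h(c)/(N\delta^2)$. This is negative for large $N$, which contradicts $c\in\widehat S$.
\end{proof}

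\begin{proof}[Proof of Proposition~\ref{prop:sep}]
By Lemma~\ref{lem:hull} there is an admissible $L$ such that some $x^A$ has a negative coefficient in $\exp L(b)$. Setting the other variables to zero, we may assume $I=A=[n]$. From now on regard $L(a)$ as an ordinary multi-affine polynomial. Let $J=\N^n\setminus\{0,1\}^n$, and for $0<\varepsilon\le1$ put
\[
\Lambda(a)(x)=L(a)(\varepsilon x)+h(a)\sum_{m\in J}x^m .
\]
The coefficient of a squarefree monomial $x^B$ in $\exp\Lambda(a)$ is $\varepsilon^{|B|}$ times its coefficient in $\exp L(a)$. It remains to choose $\varepsilon$ so that the other coefficients are non-negative for all $a\in S_0$.

Write $\exp(h(a)\sum_{m\in J}x^m)=\sum_me_mx^m$. Then $e_0=1$, and $e_m=0$ outside $J\cup\{0\}$. For $m\in J$,
\[
e_m=\sum_{j\ge1}\frac{h(a)^j}{j!}\,\#\{(m^1,\dots,m^j)\in J^j:m^1+\dots+m^j=m\}\ge h(a).
\]
If $m'\in J$ and $m'\le m$ coordinatewise, adding $m-m'$ to the first summand shows that $e_{m'}\le e_m$. Let $\sigma$ be the sum of the absolute values of the non-constant coefficients of $\exp L(a)(\varepsilon x)$. Since $L$ is linear and $S_0$ is bounded, $\sigma\le\kappa\varepsilon h(a)$ on $S_0$ for a constant $\kappa$. So the coefficient of $x^m$ in $\exp\Lambda(a)$, for $m\in J$, is at least
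\[
e_m-\sigma(1+e_m)\ge h(a)(1-2T\kappa\varepsilon-\kappa\varepsilon)\ge0
\]
once $\varepsilon$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We first pass from power series to random sets. Let $\Lambda$ be as in Proposition~\ref{prop:sep} and let $0<t\le1/2$. Write $\lambda_m(a)$ for the coefficient of $x^m$ in $\exp\Lambda(a)$, and $\mathbf 1_A$ for the indicator vector of $A$. Define a signed measure on the subsets of $[n]$ by
\[
\pi_a(A)=e^{-\Lambda(a)(t\mathbf 1_{[n]})}\sum_{m:\ \operatorname{supp}m=A}\lambda_m(a)\,t^{|m|}.
\]
The series converge absolutely, and
\begin{equation}\label{eq:void}
v_a(K):=\sum_{A\cap K=\emptyset}\pi_a(A)=\exp\bigl(\Lambda(a)(t\mathbf 1_{K^c})-\Lambda(a)(t\mathbf 1_{[n]})\bigr).
\end{equation}
Thus $\log v_a$ is linear in $a$. By M\"obius inversion, $v_a$ is a void functional if and only if $\pi_a\ge0$, and this holds for $a\in S$. On the other hand, locally uniformly in $a$,
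\begin{equation}\label{eq:top}
t^{-n}\pi_a([n])\longrightarrow\lambda_{(1,\dots,1)}(a)\qquad(t\to0).
\end{equation}
So $v_b$ is not a void functional when $t$ is small.

Let $\mathcal C$ be the class of divisibility sets of random subsets of finite sets. It has the following properties.
\begin{enumerate}
\item[(a)] Its members are closed semigroups with finitely many components, and $[0,\infty)\in\mathcal C$.
\item[(b)] It is closed under finite intersections.
\item[(c)] If $R\in\mathcal C$ and $0<\lambda\in R$, then $\lambda^{-1}R\in\mathcal C$.
\item[(d)] If $S\subseteq[0,\infty)$ is a closed semigroup containing $1$ and $\beta\notin S$, then some $R\in\mathcal C$ contains $S$ and omits $\beta$.
\end{enumerate}
For (b), take the union of independent random sets on disjoint ground sets. For (c), replace $\XX$ by $\XX_\lambda$. For (d), use the law $\pi_1$ above with $k=1$ and $b=\beta$.

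\begin{proof}[Proof of part (1)]
We may assume $S\ne[0,\infty)$. Then $0$ is isolated in $S$. So $S^*=S\setminus\{0\}$ is closed, and so is $S^*+S^*$. The set $[0,\infty)\setminus S$ is a finite union of bounded open intervals, which we call gaps. We claim that for each end of each gap, some $R\in\mathcal C$ contains $S$ and omits all points of the gap sufficiently near that end.

For the end $0$ this follows from (d), since $0$ is isolated in every member of $\mathcal C$ other than $[0,\infty)$.

Let $c$ be the right end of a gap. By strictness there is $\eta>0$ such that $(c-\eta,c)$ misses $S$ and $(c-\eta,c+\eta)$ misses $S^*+S^*$. Put
\[
I=[1-\delta,1+\delta],\qquad U=((1-\delta)c,\,c),
\]
where $\delta\in(0,1)$ is so small that $\lambda^{-1}U\subseteq(c-\eta,c+\eta)$ for all $\lambda\in I$. The sum of two non-zero elements of the closed set $I\cdot S$ lies in $I\cdot(S^*+S^*)$, which misses $U$. Hence
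\[
S'=(I\cdot S)\setminus U
\]
is a closed semigroup containing $S$. By (d), some $R\in\mathcal C$ contains $S'$ and omits a point $\beta\in U$. Let $c'$ be the left endpoint of the component of $R$ containing $c$. Then $\beta<c'\le c$, so $\lambda=c'/c$ belongs to $I$.

We check that $\lambda S\subseteq R$. Let $s\in S$. If $\lambda s\notin U$, then $\lambda s\in S'\subseteq R$. If $\lambda s\in U$, then $s\in(c-\eta,c+\eta)$, so $s\ge c$ and $\lambda s\in[c',c]\subseteq R$. In particular $\lambda\in R$. By (c), the set $\lambda^{-1}R$ belongs to $\mathcal C$. It contains $S$, and $c$ is the left endpoint of one of its finitely many components. This proves the claim at $c$.

If $c>0$ is the left end of a gap, the same argument works with $U=(c,(1+\delta)c)$ and with $c'$ the right endpoint of the component of $R$ containing $c$.

Intersecting the sets given by the claim, we obtain $R_0\in\mathcal C$ containing $S$ such that $R_0\setminus S$ is compact. By (d), each point of $R_0\setminus S$ lies in the open complement of a member of $\mathcal C$ containing $S$. Finitely many of these complements cover $R_0\setminus S$, and (b) gives $S\in\mathcal C$.
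\end{proof}

\begin{proof}[Proof of part (2)]
We may assume that every subset of $[n]$ has positive probability. Then $q_\emptyset$ and all the $q_{\{i\}}$ are positive on $(0,\infty)$. Suppose $a,b\in S_\XX$ are positive and $a+b$ is not an interior point. Then $q_A(a+b)=0$ for some $A$ with $|A|\ge2$. For $i\in A$ we have
\[
q_A(a+b)\ge q_A(a)q_\emptyset(b)+q_{A\setminus\{i\}}(a)q_{\{i\}}(b),
\]
so $q_A(a)=q_{A\setminus\{i\}}(a)=0$. Thus the law of $\XX_a$ charges $\emptyset$ and lies in a face of codimension two of the simplex of laws. By \eqref{eq:q}, the law of $\XX$ is a smooth function of the law of $\XX_a$ and the number $1/a$. The exceptional laws therefore lie in finitely many smooth images of manifolds of dimension one less than that of the simplex. These images are null sets.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We use two published results. Here $\td$ denotes transcendence degree over $\Q$, and $\Omega_{F/Z}$ is the space of K\"ahler differentials of a field extension. The first result is a lemma of Rosenlicht \cite[Proposition 4]{Ros}, which goes back to Ax \cite{Ax}.

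\begin{lemma}[Ax, Rosenlicht]\label{lem:ros}
Let $Z\subseteq F$ be fields of characteristic zero, let $\lambda_1,\dots,\lambda_r\in Z$ be linearly independent over $\Q$, and let $x_1,\dots,x_r\in F\setminus\{0\}$. If $\sum_i\lambda_i\,dx_i/x_i=0$ in $\Omega_{F/Z}$, then every $x_i$ is algebraic over $Z$.
\end{lemma}

\begin{theorem}[Bays, Kirby and Wilkie {\cite[Theorem 1.1]{BKW}}]\label{thm:bkw}
Let $\theta\in\R\setminus\Theta$, and let $w_1,\dots,w_r>0$ be multiplicatively independent. Then $\Q(\theta,w_1,\dots,w_r,w_1^\theta,\dots,w_r^\theta)$ has transcendence degree at least $r$ over $\Q(\theta)$.
\end{theorem}

The link with random sets is the invariant which Dehn \cite{Dehn} used for dissections of rectangles. In modern terms, it assigns $s\otimes t\in\R\otimes_\Q\R$ to a rectangle with sides $s$ and $t$. The next lemma turns a relation between such invariants into a loss of transcendence degree. Geometrically it concerns products of subvarieties of a torus, and it is the analogue of a known fact about sums of subvarieties of an abelian variety (see \cite[Chapter 8]{Deb}).

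\begin{lemma}\label{lem:dehn}
Let $a,b>0$. Suppose $\sum_jc_j\,g_j^a\otimes g_j^b=0$ in $\R\otimes_\Q\R$, where the $g_j$ are finitely many distinct positive numbers and the $c_j$ are integers, not all zero. Then there are $r\ge1$ and multiplicatively independent $u_1,\dots,u_r>0$ with
\begin{equation}\label{eq:defect}
\td\Q(u_1^a,\dots,u_r^a)+\td\Q(u_1^b,\dots,u_r^b)=r-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the field of complex algebraic numbers. As $\Bbbk$ is algebraically closed, $\mathbb C\otimes_\Bbbk\mathbb C$ is a domain. We work in its fraction field, where the two copies of $\mathbb C$ are linearly disjoint over $\Bbbk$. For $u>0$ put
\[
x(u)=u^a\otimes1,\qquad y(u)=1\otimes u^b,\qquad z(u)=x(u)y(u).
\]
These maps are multiplicative, and $\sum_jc_jz(g_j)=0$. The $g_j$ are distinct Laurent monomials in a basis of the free abelian group they generate. So there are multiplicatively independent $u_1,\dots,u_r>0$ for which $z(u_1),\dots,z(u_r)$ are algebraically dependent over $\Bbbk$. Choose such a family with $r\ge1$ minimal, and write $x_i,y_i,z_i$ for the images of $u_i$. Let
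\[
K_1=\Bbbk(x_1,\dots,x_r),\quad K_2=\Bbbk(y_1,\dots,y_r),\quad F=K_1K_2,\quad Z=\Bbbk(z_1,\dots,z_r).
\]
By minimality $\td Z=r-1$. Hence there is a non-trivial relation
\begin{equation}\label{eq:form}
\sum_{i=1}^r\lambda_i\frac{dz_i}{z_i}=0\quad\text{in }\Omega_{Z/\Bbbk},\qquad\lambda_i\in Z .
\end{equation}

We claim that the $\lambda_i$ are linearly independent over $\Q$. Otherwise the additive group they generate has a basis $\mu_1,\dots,\mu_s$ with $1\le s<r$. Write $\lambda_i=\sum_jm_{ij}\mu_j$. The integer matrix $(m_{ij})$ has rank $s$, so the numbers $w_j=\prod_iu_i^{m_{ij}}$ are multiplicatively independent. Now \eqref{eq:form} reads $\sum_j\mu_j\,dz(w_j)/z(w_j)=0$. In characteristic zero this makes $z(w_1),\dots,z(w_s)$ algebraically dependent, contrary to the minimality of $r$.

Transcendence bases of $K_1$ and $K_2$ together form one of $F$. Therefore
\[
\Omega_{F/\Bbbk}=(F\otimes_{K_1}\Omega_{K_1/\Bbbk})\oplus(F\otimes_{K_2}\Omega_{K_2/\Bbbk}).
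\]
Since $dz_i/z_i=dx_i/x_i+dy_i/y_i$, the first component of \eqref{eq:form} gives $\sum_i\lambda_i\,dx_i/x_i=0$ in $\Omega_{F/\Bbbk}$, and hence in $\Omega_{F/Z}$. By Lemma~\ref{lem:ros} each $x_i$ is algebraic over $Z$, and then so is $y_i=z_i/x_i$. Thus $\td K_1+\td K_2=\td F=r-1$, which is \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We show that $q_A(a+b)>0$ whenever $q_A$ is not identically zero on $(0,\infty)$. The first assertion then follows by continuity. The second follows because $q_A(m)>0$ when $A$ is a union of $m$ possible values of $\XX$.

Suppose that $q_A\not\equiv0$ and $q_A(a+b)=0$. Since $\XX_{a+b}$ is an independent union of $\XX_a$ and $\XX_b$,
\[
\sum_{B\cup B'=A}q_B(a)\,q_{B'}(b)=0 .
\]
All factors are non-negative, so every term has a factor equal to zero. The sum therefore remains zero when products are replaced by tensor products over $\Q$.

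Put $f(D)=\P\{\XX\subseteq D\}$. By bilinearity, $f(D)^a\otimes f(D)^b=\sum_{B\cup B'\subseteq D}q_B(a)\otimes q_{B'}(b)$. M\"obius inversion gives
\[
\sum_{D\subseteq A}(-1)^{|A\setminus D|}f(D)^a\otimes f(D)^b=\sum_{B\cup B'=A}q_B(a)\otimes q_{B'}(b)=0 .
\]
Discard the terms with $f(D)=0$ and collect equal values of $f(D)$. The resulting coefficients are not all zero, because $q_A\not\equiv0$. Lemma~\ref{lem:dehn} provides $u_1,\dots,u_r$ satisfying \eqref{eq:defect}. But Theorem~\ref{thm:bkw}, with $\theta=b/a$ and $w_i=u_i^a$, shows that the left side of \eqref{eq:defect} is at least $r$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:sch}
If Schanuel's conjecture is true, Theorem~\ref{thm:rigid} also holds when $\theta=b/a$ is an algebraic irrational. It suffices to rule out \eqref{eq:defect}. Let $K=\Q(\theta)$, and for a finite-dimensional $\Q$-subspace $W\subseteq\R$ let $\tau(W)=\td\Q(e^W)$. The conjecture gives $\tau(W)\ge\dim_\Q W-\dim_KKW$. Let $U$ be the $\Q$-span of the numbers $a\log u_i$, and let $w_1,\dots,w_s$ be a maximal $K$-independent family in $U\cap\theta U$. The $2s$ elements $w_j,\theta^{-1}w_j$ of $U$ are $\Q$-independent, so $\dim_KKU\le r-s$. By submodularity of transcendence degree,
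\[
\tau(U)+\tau(\theta U)\ge\tau(U+\theta U)+\tau(U\cap\theta U)\ge2r-(r-s)-s=r .
\]
No other statement in this article is conditional.
\end{remark}

\section{Proofs of Theorem~\ref{thm:univ} and Corollary~\ref{cor:one}}\label{sec:univ}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Assume (2). Complete monotonicity survives products and pointwise limits. Every product $\prod V_i^{a_i}$ is continuous along decreasing sequences, because the $V_i$ are strictly positive. By Choquet's theorem, $S$ is a closed semigroup. It lies in the closed convex cone
\[
\Bigl\{a:\sum_ia_i\log V_i(K)\le0\text{ for all }K\Bigr\},
\]
which contains no line by linear independence. So (1) holds. The same argument shows that (3) implies (1).

Now assume (1). We need not check linear independence, since a linear relation between the logarithms would put a whole line in $S$. By Proposition~\ref{prop:sep} and the Lindel\"of property, there are maps $\Lambda_j$ in $n_j$ variables and compact sets $B_j$, $j\ge1$, with the following properties. The $B_j$ cover $\R^k\setminus S$. We have $\exp\Lambda_j(a)\ge0$ for $a\in S$. The coefficient of $x_1\cdots x_{n_j}$ in $\exp\Lambda_j(a)$ is negative for $a\in B_j$.

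\smallskip
\emph{Proof of (2).} Choose disjoint sets $E_j\subseteq E$ of size $n_j$. Define $\pi^j_a$ and $v^j_a$ on $E_j$ as in \eqref{eq:void}. By \eqref{eq:top}, we can take $t=t_j$ so small that $\pi^j_a(E_j)<0$ on $B_j$, and also $|\log v^j_a|\le2^{-j}|a|/n_j$ for all $a$. Put
\[
V^{(a)}(K)=\prod_{j\ge1}v_a^j(K\cap E_j).
\]
This is positive and its logarithm is linear in $a$. So $V^{(a)}=\prod V_i^{a_i}$, where the $V_i$ correspond to the basis vectors.

For $a\in S$, take the union of independent random sets with laws $\pi_a^j$. Its expected size is at most $\sum_jn_j(1-v_a^j(E_j))\le|a|$. So it is almost surely finite, hence closed, and its void functional is $V^{(a)}$. For $a\in B_j$ no random set has void functional $V^{(a)}$, since its intersection with $E_j$ would have law $\pi^j_a$.

\smallskip
\emph{Proof of (3).} Fix $j$, write $n=n_j$, and put $d_i=n2^n+2^{i-1}$ and $D_j=\sum_{i=1}^nd_i$. The only solution of $\sum m_id_i=D_j$ in $\N^n$ is $(1,\dots,1)$. Indeed, comparing sizes forces $\sum m_i=n$, and the only way to write $2^n-1$ as a sum of $n$ powers of two is its binary expansion. Let
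\[
g_j(a)(z)=\Lambda_j(a)(tz^{d_1},\dots,tz^{d_n}),
\]
with $t>0$ so small that the coefficients have absolute sum at most $2^{-j}|a|$. Write $\exp g_j(a)=\sum_sw_{j,s}(a)z^s$. All these coefficients are non-negative on $S$, and $w_{j,D_j}<0$ on $B_j$.

We choose integers $N_j$ inductively, with $N_j>N_iD_i$ for $i<j$. Write $\exp\sum_{i<j}g_i(a)(z^{N_i})=\sum_mu_m(a)z^m$. The sequence $(u_m(a))$ depends continuously on $a$ in $\ell^1$, so $u_m\to0$ uniformly on $B_j$. Also $u_0=1$. The coefficient of $z^{N_jD_j}$ in $\exp\sum_{i\le j}g_i(a)(z^{N_i})$ is
\[
w_{j,D_j}(a)+\sum_{s=1}^{D_j}u_{sN_j}(a)\,w_{j,D_j-s}(a).
\]
Choose $N_j$ so large that this is negative on $B_j$. Later terms have higher degree and do not change this coefficient.

Let $G(a)(z)=\sum_jg_j(a)(z^{N_j})$. Then $\exp G(a)$ has absolutely summable coefficients, and they are all non-negative if and only if $a\in S$. So
\[
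s\longmapsto\exp\bigl(G(a)(e^{-s})-G(a)(1)\bigr)
\]
is the Laplace transform of a finite signed measure on $\N$ of total mass one, which is positive exactly when $a\in S$. By Bernstein's theorem and uniqueness of Laplace transforms \cite{Wid}, the function is c.m.\ exactly when $a\in S$. Its logarithm is linear in $a$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Only the stationary case remains. Take the random set constructed above for $k=1$ and $a=1$. Replace the points of $\bigcup_jE_j$ by disjoint pairs from $D=\{(2^m,0,\dots,0):m\ge0\}$, and call the result $\XX$. Then $\E|\XX|<\infty$ and $p_0=\P\{\XX=\emptyset\}>0$. With independent copies $\XX^{(v)}$, put
\[
\YY=\bigcup_{v\in\Z^d}(\XX^{(v)}+v).
\]
This set is stationary and $V_\YY(K)=\prod_vV_\XX(K-v)>0$. The same construction applied to $\XX_\alpha$ shows that $S\subseteq S_\YY$.

Conversely, let $0<\alpha\in S_\YY$. For finite $B\subseteq D$ and finite sets $W\uparrow\Z^d$,
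\[
\frac{V_\YY(W\setminus B)}{V_\YY(W)}\longrightarrow\prod_v\frac{\P\{\XX+v\subseteq B\}}{p_0}=\frac{\P\{\XX\subseteq B\}}{p_0}.
\]
The limit may be taken factor by factor, since the $v$-th factor lies between $1$ and $1+\P\{(\XX+v)\cap B\ne\emptyset\}/p_0$, and these probabilities are summable. The equality holds because no non-zero translate of a pair in $D$ lies in $D$.

For finite $A\subseteq D\cap W$ we have $\sum_{B\subseteq A}(-1)^{|A\setminus B|}V_\YY(W\setminus B)^\alpha=\P\{\YY_\alpha\cap W=A\}\ge0$. Dividing by $V_\YY(W)^\alpha$ and passing to the limit gives
\[
\sum_{B\subseteq A}(-1)^{|A\setminus B|}\P\{\XX\subseteq B\}^\alpha\ge0 .
\]
When $A$ is the union of the pairs representing $E_j$, the left side is a positive multiple of $\pi^j_\alpha(E_j)$. So $\alpha$ lies in no $B_j$, that is, $\alpha\in S$.
\end{proof}

\begin{remark}\label{rem:had}
Consider the sets $\{\alpha\ge0:(M_{ij}^\alpha)\text{ is positive semi-definite}\}$, where $M$ is a finite positive semi-definite matrix with positive entries. They too satisfy (a)--(d) of Section~\ref{sec:finite}, so they include every semigroup in Theorem~\ref{thm:finite}(1). Property (a) follows from the Schur product theorem and the form of the principal minors. Property (b) follows from Kronecker products, and (c) is clear.

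For (d), take $f$ from Theorem~\ref{thm:univ}(3) with $k=1$, and let $M=(f(i+j))_{0\le i,j\le N}$. The numbers $f(m)^\alpha$ are the moments of a finite signed measure $\sigma_\alpha$ on $[0,1]$, which is positive exactly when $\alpha\in S$. If $\beta\notin S$, then $\int P^2\,d\sigma_\beta<0$ for some polynomial $P$, and it suffices to take $N\ge\deg P$.
\end{remark}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Every positive boundary point of $S_\XX$ is a zero of some $q_A\not\equiv0$, and such a $q_A$ has fewer than $2^{|A|}$ zeros. Summing over $A$ gives the upper bound.

For the lower bound, define $g(B)=|B|$ for $B\subsetneq[3]$ and $g([3])=c\ge3$. The alternating sums \eqref{eq:q} formed from $g$ are $0$, $1$, $2^\alpha-2$ and $c^\alpha-3\cdot2^\alpha+3$. The last has at most two real zeros, counted with multiplicity, and for $c=3$ it is negative exactly on $(1,2)$. As $c$ increases to $\max_{1\le\alpha\le2}(3\cdot2^\alpha-3)^{1/\alpha}$, its interval of negativity therefore shrinks to a single point $\alpha_0\in(1,2)$. Now replace $g$ by $g^{\alpha_0/\gamma}$, where $1<\gamma<\alpha_0$. This gives a function whose alternating sums are all non-negative for $\alpha\ge1$, except on an arbitrarily short open interval around $\gamma$.

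Let $m=\lfloor(n-3)/2\rfloor$. For each $m$-element set $D\subseteq\{4,\dots,n\}$ choose such a function $g_D$, so that the exceptional intervals have disjoint closures inside $(1,2)$. For $B\subseteq[3]$ and $D\subseteq\{4,\dots,n\}$, put $f(B\cup D)=0$ if $|D|<m$, and $f(B\cup D)=g_D(B)$ if $|D|=m$. The alternating sums of $f$ at these sets are zero or are those of $g_D$. Define $f$ on the remaining sets in order of increasing size, each time taking a value so large that the new alternating sum is non-negative for all $\alpha\in[1,2]$.

All the sums are non-negative at $\alpha=1$. So $f(A)/f([n])=\P\{\XX\subseteq A\}$ for a random subset $\XX$ of $[n]$. The set $S_\XX\cap[1,2]$ is $[1,2]$ with the $\binom{n-3}{m}$ exceptional intervals removed, which proves the lower bound. \qed

\end{document}
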